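\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vx}{\mb{x}}\newcommand{\vy}{\mb{y}}\newcommand{\vv}{\mb{v}}
\newcommand{\vz}{\mb{z}}\newcommand{\vu}{\mb{u}}\newcommand{\ve}{\mb{e}}
\newcommand{\mH}{\mb{H}}\newcommand{\mI}{\mb{I}}\newcommand{\mQ}{\mb{Q}}
\newcommand{\mG}{\mb{G}}\newcommand{\mX}{\mb{X}}\newcommand{\mT}{\mb{T}}
\newcommand{\mV}{\mb{V}}\newcommand{\mL}{\mb{\Lambda}}\newcommand{\mP}{\mb{\Pi}}
\newcommand{\scf}{C_{\mathbb{H}}}

\begin{document}
\title{Capacity and Optimal Bandwidth of Peak-Constrained\\ Multiantenna Underspread Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
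We approximate the noncoherent capacity of spatially correlated, time- and frequency-selective multiantenna channels with peak-constrained inputs by a single-letter expression. For every bandwidth $W$ and every scattering function of spread $\Delta$, capacity exceeds this expression by at most a constant times $W\Delta\log(1+\rho^2/d)$, where $\rho$ is the peak SNR and $d$ is the spread per time-frequency slot. The expression is achievable up to a band-edge term, and the order of the remainder cannot be reduced. For highly underspread channels, this closes the leading-order gap that the bounds of Schuster, Durisi, B\"olcskei, and Poor leave around the capacity maximum. As the spread vanishes, we obtain in closed form the loss of the maximum relative to the unfaded channel, and the bandwidths that attain it. To leading order in this loss, (i) one transmit eigenmode attains the maximum; (ii) further eigenmodes pay off only below explicit bandwidth thresholds; and (iii) receive correlation of full rank lowers the maximum.
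\end{abstract}

\section{Introduction and Summary of Results}

A receiver that does not know the fading realization pays for every channel coefficient that the transmitter excites. Under a peak constraint this cost eventually dominates: capacity first grows with bandwidth and then decays to zero~\cite{telatar,medard}. Transmit antennas pose a similar tradeoff. They average out the fading, but each of them brings new unknown coefficients.

Neither of the two classical approximations describes the maximum of the capacity curve. Coherent capacity ignores the cost of learning the channel, and the infinite-bandwidth expansion applies only when the receiver learns almost nothing. Our purpose is to find a capacity expression that is accurate enough to locate the maximum and to tell how many antennas should be used near it.

\subsubsection*{Related Work}
Our starting point is the paper of Schuster, Durisi, B\"olcskei, and Poor~\cite{schuster}, which builds on~\cite{sethuraman,durisi}. For underspread multiple-input multiple-output (MIMO) channels with separable spatial correlation, it gives an upper bound $U_1$, a lower bound $L_1$, and the first-order expansion of capacity in $1/W$. Near the capacity maximum, the distance between the two bounds is of the same order as the entire loss relative to the unfaded infinite-bandwidth channel. They therefore locate the best bandwidth and number of antennas only coarsely.

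For block fading, Zheng \emph{et al.}~\cite{zheng} and Ray \emph{et al.}~\cite{ray} related the exponent of the low-SNR loss to the coherence length $L$. Lozano and Porrat~\cite{lozano} and G\'omez-Cuba \emph{et al.}~\cite{gomez} showed that a relative loss of order $\sqrt{(\log L)/L}$ is achievable, and bracketed the critical bandwidth within constant factors. The exchange between bandwidth and duty cycle, and the preference of the lower bound for few antennas, also appear in~\cite{gomez}. We know of no published converse that attains the leading constant of this loss for the channel of~\cite{schuster}.

\subsubsection*{Contributions}
We keep the model and the power constraints of~\cite{schuster} and prove the following.
\begin{itemize}
\item Capacity is at most a single-letter expression $C_\star(W)$ plus an explicit remainder (Theorem~\ref{thm:ub}). The bound is nonasymptotic and holds for all scattering functions, correlation matrices, peak-to-average ratios, and bandwidths.
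\item The rate $C_\star(W)$ is achievable up to a band-edge term (Theorem~\ref{thm:lb}), and the order of the remainder is the true order of $C-C_\star$ (Theorem~\ref{thm:sharp}).
\item In the limit of small spread, we determine the leading term of the capacity loss throughout the region around the maximum, and with it the optimal bandwidth and number of transmit eigenmodes (Theorem~\ref{thm:crit}).
\end{itemize}

The difficulty in the converse is that the input can change its power and its spatial direction on any scale in time and frequency. However, the cost of learning the channel depends only on a low-pass version of the outer products of the input vectors. We reveal a noisy copy of this low-pass signal to the receiver, which costs few nats and makes the learning cost single-letter. Decomposing a distribution through a noisy linear observation is an idea from mean-field theory~\cite{eldan,elalaoui}. Our trace estimates follow Berezin~\cite{berezin} and Laptev and Safarov~\cite{laptev}. The lower bound uses the argument of~\cite[Theorem~2]{schuster} with a general input law.

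\subsubsection*{Notation}
Logarithms are natural, $a_+=\max\{a,0\}$, and $\log^+a=(\log a)_+$. The norm $\norm{\cdot}$ is Euclidean for vectors and Frobenius for matrices, and $^*$ denotes entrywise conjugation. Scalar functions act on Hermitian matrices through their eigenvalues. We write $|\Omega|$ for Lebesgue measure; integrals without a stated domain are over the torus $[-1/2,1/2)^2$. Standard noise has independent $\mathcal{CN}(0,1)$ entries and is independent of everything else. A random vector $\vv$ is \emph{symmetric} if $-\vv$ has the same law.

\section{System Model}

\subsection{Discretized Underspread Channel}
The scattering function $\scf(\nu,\tau)$ is a probability density that vanishes outside $[-\nu_0,\nu_0]\times[-\tau_0,\tau_0]$, and the spread is $\Delta=4\nu_0\tau_0$. Signals occupy slots $m\in\mathbb{Z}^2$ of a time-frequency grid with steps $T\le1/(2\nu_0)$ and $F\le1/(2\tau_0)$. Put
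\[
d_1=2\nu_0T,\qquad d_2=2\tau_0F,\qquad d=d_1d_2=\Delta TF .
\]
The $M_R\times M_T$ matrices $\mH_m$ have as entries independent copies of a zero-mean, stationary, proper Gaussian field with spectral density
\[
S(\xi_1,\xi_2)=\scf(\xi_1/T,\xi_2/F)/(TF).
\]
Thus $\int S=1$, and $S$ vanishes outside a rectangle of area $d$.

As in~\cite{schuster}, we work in the eigenbases of the two spatial correlation matrices. The transmit eigenvalues $\sigma_0\ge\sigma_1\ge\cdots$ form the diagonal matrix $\mb{\Sigma}$. Eigenmodes with $\sigma_q=0$ can be deleted, so we take $\mb{\Sigma}$ invertible. The receive eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ form the diagonal matrix $\mL$, and $\tr\mL=M_R$.

\subsection{Power Constraints and Input-Output Relation}
A channel use is a box of $K\times N$ slots, and the bandwidth is $W=NF$. The average power is at most $P$, and the energy in each slot is at most $\beta PT/N$, where $\beta\ge1$. After scaling the input by its peak amplitude, the channel reads
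\begin{equation}\label{eq:io}
\vy_m=\sqrt{\rho}\,\mL^{1/2}\mH_m\vv_m+\mb{w}_m,\qquad
\vv_m=(\mb{\Sigma}/\sigma_0)^{1/2}\vx_m,\qquad
\rho=\frac{\beta\sigma_0PTF}{W},
\end{equation}
with standard noise $\mb{w}$. The constraints become $\norm{\vx_m}\le1$ and $\sum_m\E\norm{\vx_m}^2\le KN/\beta$. Neither terminal knows $\mH$. The capacity is
\[
C(W)=\frac{W}{TF}\,c=\sigma_0P\,\frac{\beta c}{\rho},\qquad
c=\lim_{K\to\infty}\frac{1}{KN}\sup I(\vx;\vy).
\]

\subsection{The Penalty Term}
Let $\mb{R}$ be the covariance operator of one fading field on $\ell^2(\mathbb{Z}^2)$, and let $\mV$ map the unit vector $\ve_m$ of a slot in the box to $\ve_m\otimes\vv_m^*$. Then
\begin{equation}\label{eq:pen}
I(\mH;\vy\,|\,\vx)=\sum_r\E\log\det(\mI+\rho\lambda_r\mG),\qquad
\mG=\mV^H(\mb{R}\otimes\mI)\mV .
\end{equation}
The operator $\mX=\mV\mV^H$ is block diagonal with blocks $(\vv_m\vv_m^H)^*$. Define
\[
\Phi(s)=\sum_r\int\log(1+s\lambda_rS).
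\]
This function is increasing and concave, and $\Phi(s)\le M_Rs$. In this notation the bound $U_1$ of~\cite[Theorem~1]{schuster} is the first inequality in
\begin{equation}\label{eq:U1}
c\le\max_{0\le p\le1/\beta}\Bigl\{\sum_r\log(1+p\rho\lambda_r)-p\,\Phi(\rho)\Bigr\}
\le\frac{M_R\rho-\Phi(\rho)}{\beta}.
\end{equation}

\section{Capacity Bounds}

Consider one slot of~\eqref{eq:io} and a finite-valued time-sharing variable $U$, with $(U,\vx)$ independent of the fading and the noise. Put $\mQ_U=\E[\vv\vv^H|U]$ and
\begin{equation}\label{eq:f}
f(p)=\sup\bigl\{I(\vx;\vy\,|\,\mH,U)-\E\tr\Phi(\rho\mQ_U)\;:\;\norm{\vx}\le1,\ \E\norm{\vx}^2\le p\bigr\}.
\end{equation}
The function $f$ is nondecreasing and, by time sharing, concave. Our single-letter expression is
\[
C_\star(W)=\frac{W}{TF}\,c_\star,\qquad c_\star=f(1/\beta).
\]

For a one-slot input, let $\mathcal{D}(\vv)$ be the divergence of the law of $\vy$ given $\mH$ from the law of the noise, averaged over $\mH$. Then
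\begin{equation}\label{eq:coh}
I(\vx;\vy\,|\,\mH)=M_R\rho\E\norm{\vv}^2-\mathcal{D}(\vv).
\end{equation}
Throughout, $J=8M_T^2M_R^2$. Lemma~\ref{lem:lip} in Appendix~\ref{app:info} shows that $\mathcal{D}(\vv)\le J\rho^2$ for symmetric inputs. Sending $\pm1$ on the strongest eigenmode during a fraction $1/\beta$ of the time therefore gives
\begin{equation}\label{eq:onoff}
c_\star\ge\bigl(M_R\rho-J\rho^2-\Phi(\rho)\bigr)/\beta .
\end{equation}

\subsection{Upper Bound}

\begin{thm}\label{thm:ub}
For every scattering function of spread $\Delta$, all correlation matrices, every $\beta\ge1$, and every bandwidth $W$,
\begin{equation}\label{eq:ub}
C(W)\le C_\star(W)+10M_T(4M_T+M_R)\,W\Delta\,\log\Bigl(1+\frac{J\rho^2}{d}\Bigr).
\end{equation}
\end{thm}

\begin{IEEEproof}
Put $Z=J\rho^2/d$ and $\ell=\log(1+Z)$. We must show that $c-c_\star\le10M_T(4M_T+M_R)d\ell$. If $Z\le2$, then~\eqref{eq:U1} and~\eqref{eq:onoff} give $c-c_\star\le dZ\le2d\ell$. Assume from now on that $Z>2$, so that $\ell>1$.

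\emph{Step 1: Reduction to large boxes and random signs.}
Take an admissible input on a $K\times N$ box and place $i^2$ independent copies of it on an $iK\times iN$ box, keeping $\rho$ fixed. Mutual information is superadditive over independent inputs, so the information per slot does not decrease. Call the enlarged input $\vx^\circ$.

Now multiply each slot by an independent uniform sign, and call the result $\vx$. The signs influence $\vy$ only through $\vx$. Hence $I(\vx;\vy)\ge I(\vx;\vy\,|\,\text{signs})$, and the latter is the information carried by $\vx^\circ$. It thus suffices to bound $I(\vx;\vy)/n$, where $n=i^2KN$. All terms $o(\cdot)$ in this proof refer to $i\to\infty$. The chain rule gives
\begin{equation}\label{eq:chain}
I(\vx;\vy)=I(\mH;\vy)+I(\vx;\vy\,|\,\mH)-I(\mH;\vy\,|\,\vx).
\end{equation}

\emph{Step 2: The first term.}
Since $\mH$ is independent of $\vx^\circ$, we have $I(\mH;\vy)\le I(\mH;\vy\,|\,\vx^\circ)$. Fix $\vx^\circ$ and put $\vz_m=\sqrt\rho\,\mL^{1/2}\mH_m\vv^\circ_m$. Given $\mH$, the outputs are independent with laws $P_{\vz_m}$, where
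\[
P_{\vz}=\tfrac12\mathcal{CN}(\vz,\mI)+\tfrac12\mathcal{CN}(-\vz,\mI).
\]
Let $\vu'$ be $\sqrt{27\rho M_R}\,\vz$ plus standard noise, and let $\hat\vz=\E[\vz|\vu']$. Then
\[
I(\mH;\vy)=I(\vz;\vy)\le I(\vz;\vu')+I(\vz;\vy\,|\,\vu')
\le I(\vz;\vu')+\sum_m\E D(P_{\vz_m}\|P_{\hat\vz_m}).
\]
The error $\vz_m-\hat\vz_m$ is independent of $\hat\vz_m$. Moreover, $\E\norm{\hat\vz_m}^2\le\E\norm{\vz_m}^2\le\rho M_R$, and every zero-mean proper Gaussian vector satisfies $\E\norm{\mb{g}}^4\le2(\E\norm{\mb{g}}^2)^2$. Lemma~\ref{lem:kl} and the Cauchy--Schwarz inequality therefore yield
\[
\E D(P_{\vz_m}\|P_{\hat\vz_m})
\le9\E\bigl[\norm{\vz_m-\hat\vz_m}^2(\norm{\vz_m}^2+\norm{\hat\vz_m}^2)\bigr]
\le27\rho M_R\E\norm{\vz_m-\hat\vz_m}^2 .
\]
The vector $\sqrt{27\rho M_R}\,\vz$ has covariance $27\rho^2M_R\,\mG\otimes\mL$. Lemma~\ref{lem:obs} applies to it with $j=M_TM_R$, $\omega=d$, and $a=27\rho^2M_R^2$, uniformly in $\vx^\circ$. After averaging over $\vx^\circ$, we obtain
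\begin{equation}\label{eq:blind}
\frac1nI(\mH;\vy)\le2M_TM_R\,d\log(1+4Z)+o(1)\le4M_TM_R\,d\ell+o(1).
\end{equation}

\emph{Step 3: The other two terms.}
Put $\epsilon=Z^{-2}$ and
\begin{equation}\label{eq:par}
\chi(u)=1-(1-u/\epsilon)_+^2,\qquad
\alpha=\sum_r\int\log^+\frac{\epsilon\rho\lambda_rS}{2e},\qquad
\alpha_1=\min\{\alpha,J\rho^2\}.
\end{equation}
The quantity $\tr\chi(\mQ)$ is a smoothed rank of $\mQ$, and $\alpha$ approximates the penalty for one eigenmode. Indeed, $0\le\log(1+y)-\log^+(y/y_0)\le\log(1+y_0)$ for $y\ge0$ and $y_0\ge1$, so
\begin{equation}\label{eq:alpha}
0\le\Phi(\rho)-\alpha\le M_R\,d\log(1+2eZ^2)\le4M_R\,d\ell .
\end{equation}

Let $\mT$ be the $n\times n$ two-level Toeplitz matrix whose symbol is the indicator of $\{|\xi_1|\le d_1,\,|\xi_2|\le d_2\}$, a set of measure at most $4d$. We regard $\mX$ as $M_T^2$ scalar fields on the box, and write $\mT^{1/2}[\mX]$ for the vector obtained by applying $\mT^{1/2}$ to each of them. The side information is
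\[
\vu=\sqrt\gamma\,\mT^{1/2}[\mX]+\text{standard noise},\qquad\gamma=\alpha_1/\epsilon^2\le dZ^5 .
\]
Put $\bar\mX=\E[\mX|\vu]$ and $\mQ_m=\E[\vv_m\vv_m^H|\vu]$. Since $\mT\preceq\mI$ and $\norm{\mX}^2\le n$, Lemma~\ref{lem:obs} with $j=M_T^2$, $\omega=4d$, and $a=\gamma$ gives
\begin{equation}\label{eq:side}
I(\vx;\vu)+\gamma\E\norm{\mT^{1/2}[\mX-\bar\mX]}^2\le40M_T^2\,d\ell\,n+o(n).
\end{equation}
The pair $(\vx,\vu)$ is independent of $(\mH,\mb{w})$, so
\[
I(\vx;\vy\,|\,\mH)\le I(\vx;\vu)+\sum_mI(\vx_m;\vy_m\,|\,\mH_m,\vu).
\]
The determinant inequality of Lemma~\ref{lem:det} states that
\[
I(\mH;\vy\,|\,\vx)\ge\sum_m\E\bigl[\alpha_1\tr\chi(\mQ_m)+(\alpha-\alpha_1)\tr\mQ_m\bigr]-\gamma\E\norm{\mT^{1/2}[\mX-\bar\mX]}^2 .
\]

\emph{Step 4: Comparison with $c_\star$.}
The operator $\mX$ does not depend on the signs, so $\vx_m$ is symmetric given $\vu$. We apply Lemma~\ref{lem:round} to its conditional law, for every $m$ and every value of $\vu$. With the last two displays and~\eqref{eq:side}, this gives
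\begin{align*}
\frac{I(\vx;\vy\,|\,\mH)-I(\mH;\vy\,|\,\vx)}{n}
&\le\frac1n\sum_m\E f\bigl(\E[\norm{\vx_m}^2|\vu]\bigr)+2M_TJ\rho^2\sqrt\epsilon\\
&\quad+M_T\bigl(\Phi(\rho)-\alpha\bigr)+40M_T^2\,d\ell+o(1).
\end{align*}
The first term is at most $c_\star$ because $f$ is concave and nondecreasing. The second equals $2M_Td$, and the third is at most $4M_TM_Rd\ell$ by~\eqref{eq:alpha}. Adding~\eqref{eq:blind}, we find
\[
c-c_\star\le(40M_T^2+8M_TM_R+2M_T)\,d\ell\le10M_T(4M_T+M_R)\,d\ell .
\]
\end{IEEEproof}

\subsubsection*{The Remainder and the Penalty}
For a brick-shaped scattering function, the penalty in~\eqref{eq:f} is of order $d\log(1+\rho/d)$ per slot, whereas the remainder is of order $d\log(1+\rho^2/d)$. We shall see that $\rho^2$ is of order $d\log(1/d)$ at the capacity maximum. There the penalty is of order $d\log(1/d)$, and the remainder only of order $d\log\log(1/d)$.

\subsection{Lower Bound}
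Let $\mb{C}(\xi_1)$ be the $N\times N$ Toeplitz matrix with symbol $S(\xi_1,\cdot)$. The finite-band version of $\Phi$ and the \emph{band-edge term} are
\[
\Phi_N(s)=\frac1N\sum_r\int_{-1/2}^{1/2}\log\det\bigl(\mI+s\lambda_r\mb{C}(\xi_1)\bigr)\,d\xi_1,\qquad
\mathcal{E}(W)=\frac{M_TW}{TF}\sup_{0\le s\le\rho}\bigl(\Phi_N(s)-\Phi(s)\bigr).
\]

\begin{thm}\label{thm:lb}
In the setting of Theorem~\ref{thm:ub},
\[
C(W)\ge C_\star(W)-\mathcal{E}(W).
\]
Suppose in addition that each set $\{\tau:\scf(\nu,\tau)>t\}$ is a union of at most $j$ intervals, and put $A(\nu)=(\beta\sigma_0P/W)\sup_\tau\scf(\nu,\tau)$. Then, with $\kappa$ depending only on $M_T$, $M_R$, and $j$,
\begin{equation}\label{eq:edge}
\mathcal{E}(W)\le\kappa\int_{-\nu_0}^{\nu_0}\min\{1,A(\nu)^2\}\,\log^3\bigl(2+\tau_0W+A(\nu)\bigr)\,d\nu .
\end{equation}
\end{thm}

\begin{IEEEproof}
Fix a pair $(U,\vx)$ that is admissible for $f(1/\beta)$. Divide the time axis into segments whose lengths are proportional to the probabilities of the values $u$ of $U$. On segment $u$, send independent symbols drawn from the law of $\vx$ given $U=u$. The total information is at least the sum over the segments, to each of which we apply~\eqref{eq:chain}.

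The coherent term equals $I(\vx;\vy\,|\,\mH,U=u)$ per slot. The matrix $\mG$ has the same nonzero eigenvalues as $(\mb{R}_u\otimes\mI)^{1/2}\mX(\mb{R}_u\otimes\mI)^{1/2}$, where $\mb{R}_u$ is the fading covariance on the segment. Hence the log-determinants in~\eqref{eq:pen} are concave in $\mX$, and
\[
I(\mH;\vy\,|\,\vx)\le\sum_r\log\det(\mI+\rho\lambda_r\mb{R}_u\otimes\mQ_u^*).
\]
Per slot, the right-hand side tends to $\tr\Phi_N(\rho\mQ_u)$ as $K\to\infty$, by Szeg\H{o}'s theorem for block Toeplitz matrices~\cite{miranda}. Dropping $I(\mH;\vy)\ge0$ proves the first claim. The estimate~\eqref{eq:edge} is proved in Appendix~\ref{app:edge}.
\end{IEEEproof}

Up to logarithmic factors, \eqref{eq:edge} is smaller than $W\Delta$ by the factor $\tau_0W$, which measures the number of coherence bandwidths in the band.

\subsection{The Order of the Remainder}
One might hope that $C_\star$ is accurate to $O(W\Delta)$, that is, to a bounded number of nats per coherence cell. This is false: the logarithm in~\eqref{eq:ub} is necessary.

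\begin{thm}\label{thm:sharp}
Fix $\beta$, $\mb{\Sigma}$, and $\mL$. Let $\scf=1/\Delta$ on its rectangle, with $1/d_1$ and $1/d_2$ integers. If $\rho\to0$, $\rho^2/d\to\infty$, and $\tau_0W\ge\log^3(1/d)$, then
\[
C(W)-C_\star(W)\ge\Bigl(\frac{1}{8\beta}-o(1)\Bigr)W\Delta\log\frac{\rho^2}{d}.
\]
\end{thm}

\begin{IEEEproof}
By~\eqref{eq:edge}, $\mathcal{E}(W)=O(W\Delta)$. Choose $(U,\vx)$ within $d$ of the supremum $c_\star$, and retain the term $I(\mH;\vy)$ in the preceding proof. Here $\Phi(\rho)=o(\rho)$, so~\eqref{eq:coh} and~\eqref{eq:onoff} imply $\E\tr\mQ_U\ge1/\beta-o(1)$. Since $\tr\mQ_U\le1$, the segments with $\tr\mQ_u\ge1/(2\beta)$ fill at least a fraction $1/(2\beta)-o(1)$ of the time.

On such a segment, put $g_m=\tr(\mL\mH_m\mQ_u\mH_m^H)$. This is a sum of independent exponential variables, one of which has mean at least $1/(2\beta M_T)$. Its differential entropy is thus bounded below by a constant. The correlation function is a product of sinc functions, so the $g_m$ are independent on the lattice $d_1^{-1}\mathbb{Z}\times d_2^{-1}\mathbb{Z}$, which has density $d$.

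For a lattice point $m$, let $\hat g_m$ be the average of $(\norm{\vy_l}^2-M_R)/\rho$ over a window of $\lceil\delta/d_1\rceil\times\lceil\delta/d_2\rceil$ slots $l$ with corner $m$. The window fits into the band for all but a vanishing fraction of the lattice points. Given $\mH$, the averaged terms are independent with means $g_l$, and their expected variances are $O(\rho^{-2})$. Also $\E|g_l-g_m|=O(\delta)$. With $\delta=(d/\rho^2)^{1/4}$, we get
\[
\E|\hat g_m-g_m|=O\bigl(\delta+\sqrt d/(\rho\delta)\bigr)=O(\delta).
\]
A real variable with mean absolute value $a$ has differential entropy at most $\log(2ea)$. Hence $I(g_m;\vy)\ge\frac14\log(\rho^2/d)-O(1)$. By independence, $I(\mH;\vy)$ is at least the sum of these terms over the lattice, and the claim follows.
\end{IEEEproof}

\section{The Wideband Regime}

We now evaluate the bounds around the capacity maximum. Fix $P$, $\beta$, $TF$, $\mb{\Sigma}$, $\mL$, and a probability density $\psi$ on $[-1,1]^2$. Let
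\[
\scf(\nu,\tau)=\psi(\nu/\nu_0,\tau/\tau_0)/(\nu_0\tau_0),\qquad\Delta\to0 .
\]
Denote by $\zeta$ the fraction of the square on which $\psi>0$, and by $\mu$ the multiplicity of $\sigma_0$. Put $r_0=\rank\mL$, $\theta=\sum_r\lambda_r^2$, and
\[
\rho_c=\sqrt{\frac{r_0\zeta\,d\log(1/d)}{\theta+M_R^2}},\qquad
W_c=\frac{\sigma_0PTF}{\rho_c},\qquad
\omega_k=\frac{\theta+M_R^2/k}{\theta+M_R^2}\quad(k\ge1),\qquad\omega_0=0 .
\]
We assume that the band edge is negligible:
\begin{equation}\label{eq:neg}
\mathcal{E}(W)=o\bigl(W_c\Delta\log(1/d)\bigr)\quad\text{whenever $W/W_c$ has a limit in $(0,\infty)$.}
\end{equation}
This is needed only for achievability. By~\eqref{eq:edge} and Jensen's inequality for the concave function $y\mapsto\log^3(e^2+y)$, it holds if $\psi$ satisfies the interval condition of Theorem~\ref{thm:lb}, $\sup_y\psi(\cdot,y)$ is integrable, and $\tau_0W_c/\log^2(1/d)\to\infty$. For example, it holds as $\nu_0\to0$ with $\tau_0$ fixed, both for the brick shape and for a Jakes Doppler spectrum with a truncated exponential delay profile.

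\begin{thm}\label{thm:crit}
Under these assumptions, if $W/W_c\to b\in(0,\infty)$, then
\begin{equation}\label{eq:profile}
C(W)=\sigma_0P\Bigl[M_R-(\theta+M_R^2)\rho_c\bigl(\Psi(b)+o(1)\bigr)\Bigr],\qquad
\Psi(b)=\frac b2\min\E[\omega_kt^2+k].
\end{equation}
The minimum is over random pairs $(t,k)\in[0,\beta/b]\times\{0,\dots,\mu\}$ with $\E t=1/b$ and with $t=0$ whenever $k=0$. Moreover,
\begin{equation}\label{eq:max}
\sup_WC(W)=\sigma_0P\Bigl[M_R-(1+o(1))\sqrt{r_0(\theta+M_R^2)\,\zeta\,d\log(1/d)}\Bigr].
\end{equation}
A sequence of bandwidths attains~\eqref{eq:max} if and only if all limit points of $W/W_c$ lie in $[1,\beta]$. In that case one transmit eigenmode suffices.
\end{thm}

\begin{IEEEproof}
Let $W/W_c\to b$, so that $\rho/\rho_c\to\beta/b$, and put $\eta=(\theta+M_R^2)\rho_c^2/2$. Theorems~\ref{thm:ub} and~\ref{thm:lb} and assumption~\eqref{eq:neg} give $c=c_\star+o(\eta)$. It remains to evaluate $c_\star$.

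For fixed $q>0$ we have $\log(q\rho/d)\sim\frac12\log(1/d)$. Dominated convergence then gives
\begin{equation}\label{eq:phi}
\Phi(q\rho)=\frac d4\sum_r\iint_{[-1,1]^2}\log\Bigl(1+\frac{4q\rho\lambda_r\psi}{d}\Bigr)
\sim\frac{r_0\zeta d}{2}\log\frac1d=\eta .
\end{equation}
For an input with $\E\vv\vv^H=\mQ$, the Gaussian bound and Wick's formula give
\begin{align}
I(\vx;\vy\,|\,\mH)&\le\E\log\det\bigl(\mI+\rho\mL^{1/2}\mH\mQ\mH^H\mL^{1/2}\bigr)\notag\\
&=M_R\rho\tr\mQ-\frac{\rho^2}{2}\bigl(\theta(\tr\mQ)^2+M_R^2\tr\mQ^2\bigr)+O(\rho^3),\label{eq:exp}
\end{align}
uniformly for $\tr\mQ\le1$. A fixed, bounded, zero-mean, proper input attains the right-hand side up to $o(\rho^2)$~\cite{prelov}.

\emph{Achievability.} By Carath\'eodory's theorem, the minimum in~\eqref{eq:profile} is attained by a finite-valued pair $U=(t,k)$. Given $U$, send independent uniform-phase symbols of equal modulus on the $k$ strongest eigenmodes, with $\norm{\vx}^2=tb/\beta$. Both power constraints hold, and~\eqref{eq:phi} and~\eqref{eq:exp} yield
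\[
c_\star\ge M_R\rho/\beta-\eta\bigl(\E[\omega_kt^2+k]+o(1)\bigr).
\]

\emph{Converse.} Choose inputs within $o(\eta)$ of $c_\star$, and pass to a subsequence along which $\mQ_U$ converges in law to a random matrix $\mQ$. The achievability bound and~\eqref{eq:coh} force $\E\tr\mQ\ge1/\beta$, while the power constraint gives $\E\tr(\sigma_0\mb{\Sigma}^{-1}\mQ)\le1/\beta$. Hence $\E\tr\mQ=1/\beta$, and $\mQ$ is almost surely supported on the eigenspace of $\sigma_0$. The pair $t=(\beta/b)\tr\mQ$, $k=\rank\mQ$ is therefore feasible.

The number of eigenvalues above a fixed $q>0$ is lower semicontinuous. Using~\eqref{eq:phi} and then letting $q\to0$, we get $\liminf\E\tr\Phi(\rho\mQ_U)/\eta\ge\E k$. Since $\E\tr\mQ_U\le1/\beta$ and $k\tr\mQ^2\ge(\tr\mQ)^2$, the bound~\eqref{eq:exp} gives
\[
\liminf\,(M_R\rho/\beta-c_\star)/\eta\ge\E[\omega_kt^2+k].
\]
Substitution into $C=\sigma_0P\beta c/\rho$ proves~\eqref{eq:profile}.

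\emph{The maximum.} For $k\ge1$ we have $\omega_kt^2+k\ge2t\sqrt{k\omega_k}$, and $k\omega_k>1$ unless $k=1$. Thus every feasible pair satisfies $\omega_kt^2+k\ge2t$, with equality only at $(0,0)$ and $(1,1)$. It follows that $\Psi(b)\ge1$, with equality exactly when a mixture of these two points is feasible, that is, when $1\le b\le\beta$.

Finally we exclude $W/W_c\to0$ and $W/W_c\to\infty$. By~\eqref{eq:U1}, $\beta c/\rho$ is at most $(\beta/\rho)\sum_r\log(1+\rho\lambda_r/\beta)$, which decreases in $\rho$. It is also at most $M_R-\Phi(\rho)/\rho$, which increases in $\rho$. In the units of $\Psi$, the loss is therefore at least $\theta/(2b(\theta+M_R^2))-o(1)$ for all $W\le bW_c$, and at least $b/(2\beta)-o(1)$ for all $W\ge bW_c$. These bounds diverge as $b\to0$ and $b\to\infty$, respectively.
\end{IEEEproof}

\subsubsection*{Number of Antennas}
Restricting the transmitter to its $j$ strongest eigenmodes replaces $\mu$ by $\min\{j,\mu\}$ in~\eqref{eq:profile}. For $\beta=1$, the constraints force $t=1/b$, and
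\[
\Psi(b)=\frac12\min_{1\le k\le\mu}\Bigl(\frac{\omega_k}{b}+kb\Bigr).
\]
Hence, for $k<\mu$, using $k+1$ eigenmodes instead of $k$ reduces the leading term of the loss if and only if
\[
b<\frac{M_R}{\sqrt{(\theta+M_R^2)\,k(k+1)}} .
\]
Without transmit correlation, $\mu=M_T$ and these thresholds give the optimal number of antennas. If $\sigma_0$ is simple, rank-one beamforming attains~\eqref{eq:profile} for all $b$ and $\beta$.

\subsubsection*{Spatial Correlation}
Transmit correlation helps through the power gain $\sigma_0$. Receive correlation enters~\eqref{eq:max} through $r_0(\theta+M_R^2)$. Among matrices of full rank, this product is smallest for $\mL=\mI$. Full-rank receive correlation thus lowers the maximum and moves it to a larger bandwidth, although it raises capacity as $W\to\infty$~\cite[Theorem~3]{schuster}. This establishes, for small spread, an effect seen in a numerical example of~\cite{schuster}. Rank deficiency can reverse it: $r_0\theta\ge M_R^2$, so the product is smallest overall for $r_0=1$.

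\subsubsection*{The Bound $U_1$ Near the Maximum}
In the units of $\Psi$, the bound $U_1$ gives the loss $\theta/(2b(\theta+M_R^2))+b/(2\beta)$. Its minimum over $b$ is $\sqrt{\theta/(\beta(\theta+M_R^2))}$, whereas the true minimum is $1$. So $U_1$ underestimates the loss by a factor that is at least $\sqrt{2\beta}$ and equals $\sqrt{\beta(1+M_R)}$ for $\mL=\mI$. In particular, a larger fixed $\beta$ does not reduce the leading term of the loss, as $U_1$ would suggest. It widens the optimal range of bandwidths to $[W_c,\beta W_c]$.

\section{Discussion and Outlook}

Memoryless signaling with time sharing achieves the capacity of a peak-constrained underspread MIMO channel up to the band-edge term and a remainder of order $W\Delta\log(1+\rho^2/d)$. The proof of Theorem~\ref{thm:sharp} explains this order: it is the amount of information about the fading that the receiver gains without decoding the input.

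The constant in~\eqref{eq:ub} has not been optimized, and the errors in Theorem~\ref{thm:crit} vanish slowly. Our improvement concerns the order of the gap near the capacity maximum. At a spread such as $10^{-3}$, the bounds of~\cite{schuster} remain the better numerical tool, and for a fixed channel with $W\to\infty$, the bound $U_1$ remains the sharper one. We have not determined the coefficient of the remainder, which would be needed to find capacity to within $O(W\Delta)$. As in~\cite{schuster}, all statements concern the discretized channel~\eqref{eq:io}.

\appendices

\section{A Determinant Inequality}

\begin{lem}\label{lem:det}
Let $0<\epsilon\le1$, and let $\chi$, $\alpha$, $\alpha_1$ be as in~\eqref{eq:par}. For any random variable $\vu$, put $\bar\mX=\E[\mX|\vu]$ and $\mQ_m=\E[\vv_m\vv_m^H|\vu]$. Then
\[
\sum_r\E\log\det(\mI+\rho\lambda_r\mG)\ge
\sum_m\E\bigl[\alpha_1\tr\chi(\mQ_m)+(\alpha-\alpha_1)\tr\mQ_m\bigr]
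-\frac{\alpha_1}{\epsilon^2}\E\norm{\mT^{1/2}[\mX-\bar\mX]}^2 .
\]
\end{lem}

\begin{IEEEproof}
We may assume $\alpha>0$. For $t>0$, let $\Omega_t=\{S>t\}$, and let $\mP_t$ project $\ell^2(\mathbb{Z}^2;\mathbb{C}^{M_T})$ onto the fields with spectrum in $\Omega_t$. Put $\mG_t=\mV^H\mP_t\mV$. Then $\mb{0}\preceq\mG_t\preceq\mI$ and $t\mG_t\preceq\mG$.

Let $g_i$ be the eigenvalues of $\mG$. Since $\chi(u)\le\min\{1,2u/\epsilon\}$, we have $\tr\chi(\mG_t)\le\sum_i\min\{1,2g_i/(\epsilon t)\}$. For $s>0$, the substitution $y=s\epsilon t/2$ gives
\begin{equation}\label{eq:layer}
\int_{2e/(s\epsilon)}^\infty\tr\chi(\mG_t)\,\frac{dt}{t}
\le\sum_i\int_e^\infty\min\Bigl\{1,\frac{sg_i}{y}\Bigr\}\frac{dy}{y}
\le\log\det(\mI+s\mG).
\end{equation}
Indeed, the $i$th integral equals $sg_i/e$ if $sg_i\le e$ and $\log(sg_i)$ otherwise, and in both cases it is at most $\log(1+sg_i)$.

We bound the integrand from below in two ways. First, $\chi(u)\ge u$ on $[0,1]$, so
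\begin{equation}\label{eq:lin}
\E\tr\chi(\mG_t)\ge\E\tr\mG_t=|\Omega_t|\sum_m\E\tr\mQ_m .
\end{equation}
Second, $\mG_t$ has the same nonzero eigenvalues as $\mP_t\mX\mP_t$, whose range lies in a fixed finite-dimensional space. The function $\chi(u)+u^2/\epsilon^2$ is convex, and so is its trace on nonnegative definite matrices. The conditional Jensen inequality yields
\[
\E\tr\chi(\mG_t)\ge\E\tr\chi(\mP_t\bar\mX\mP_t)-\epsilon^{-2}\E\norm{\mP_t(\mX-\bar\mX)\mP_t}^2 .
\]
The function $\chi$ itself is concave, with $\chi(0)=0$. Applying Jensen's inequality in an eigenbasis of $\mP_t\bar\mX\mP_t$ on the range of $\mP_t$ gives
\[
\tr\chi(\mP_t\bar\mX\mP_t)\ge\tr\bigl(\mP_t\chi(\bar\mX)\bigr)=|\Omega_t|\sum_m\tr\chi(\mQ_m).
\]
Put $\mb{Y}=\mX-\bar\mX$. Let $\widehat{\mb{Y}}$ be the Fourier transform of its sequence of diagonal blocks, and let $\pi_t$ be the convolution kernel of $\mP_t$. Then
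\[
\norm{\mP_t\mb{Y}\mP_t}^2=\sum_{m,l}|\pi_t[m-l]|^2\tr(\mb{Y}_m\mb{Y}_l)
=\int|\Omega_t\cap(\Omega_t+\xi)|\,\norm{\widehat{\mb{Y}}(\xi)}^2d\xi
\le|\Omega_t|\,\norm{\mT^{1/2}[\mb{Y}]}^2,
\]
because the intersection is empty unless $|\xi_1|\le d_1$ and $|\xi_2|\le d_2$. Therefore
\begin{equation}\label{eq:rank}
\E\tr\chi(\mG_t)\ge|\Omega_t|\Bigl(\sum_m\E\tr\chi(\mQ_m)-\epsilon^{-2}\E\norm{\mT^{1/2}[\mb{Y}]}^2\Bigr).
\end{equation}

Average~\eqref{eq:rank} and~\eqref{eq:lin} with weights $\alpha_1/\alpha$ and $1-\alpha_1/\alpha$. Insert the result into~\eqref{eq:layer} with $s=\rho\lambda_r$, and sum over the $r$ with $\lambda_r>0$. The lemma follows because
\[
\sum_r\int_{2e/(\rho\lambda_r\epsilon)}^\infty|\Omega_t|\,\frac{dt}{t}=\alpha .
\]
\end{IEEEproof}

\section{Three Information Estimates}\label{app:info}

\begin{lem}\label{lem:obs}
Let $\mT_n$ be the two-level Toeplitz matrix, on a box of $n$ slots, of a fixed integrable symbol that is nonnegative and vanishes outside a set of measure at most $\omega$. Let $\mb{s}$ be a random vector with $\E\norm{\mb{s}}^2\le an$. Suppose that $\E\mb{s}\mb{s}^H$ has the same nonzero eigenvalues as $\mb{M}^H(\mT_n\otimes\mI_j)\mb{M}$, where $\norm{\mb{M}}^2\le an$. If $\vu$ is $\mb{s}$ plus standard noise, then
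\[
I(\mb{s};\vu)+\E\norm{\mb{s}-\E[\mb{s}|\vu]}^2\le2nj\omega\log\Bigl(1+\frac{a}{j\omega}\Bigr)+o(n)
\]
as both sides of the box grow, uniformly in $\mb{s}$.
\end{lem}

\begin{IEEEproof}
Put $\mb{K}=\E\mb{s}\mb{s}^H$. The Gaussian entropy bound gives $I(\mb{s};\vu)\le\log\det(\mI+\mb{K})$. A linear estimator has error $\tr\mb{K}(\mI+\mb{K})^{-1}$, which is also at most $\log\det(\mI+\mb{K})$.

The empirical eigenvalue distribution of $\mT_n$ converges weakly to the distribution of its symbol~\cite{tyrt}. So, for fixed $\delta>0$, at most $\omega n+o(n)$ eigenvalues exceed $\delta$. Split $\mT_n$ into its spectral parts above and below $\delta$. The first part contributes to $\mb{M}^H(\mT_n\otimes\mI_j)\mb{M}$ a matrix of rank at most $j\omega n+o(n)$ and trace at most $an$. The second contributes trace at most $\delta an$. By concavity of the logarithm,
\[
\log\det(\mI+\mb{K})\le nj\omega\log\bigl(1+a/(j\omega)\bigr)+\delta an+o(n).
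\]
Now let $\delta\to0$.
\end{IEEEproof}

\begin{lem}\label{lem:kl}
With $s=\max\{\norm{\vz}^2,\norm{\vz'}^2\}$, we have $D(P_{\vz}\|P_{\vz'})\le9s\norm{\vz-\vz'}^2$.
\end{lem}

\begin{IEEEproof}
By convexity the divergence is at most $\norm{\vz-\vz'}^2$, so we may assume $s\le1/9$. With $\vy\sim\mathcal{CN}(\vz,\mI)$, the function
\[
g(\mb{a})=D(P_{\vz}\|P_{\mb{a}})=\text{const}+\norm{\mb{a}}^2-\E\log\cosh(2\Re\,\mb{a}^H\vy)
\]
and its gradient vanish at $\mb{a}=\vz$. For a unit vector $\ve$, put $Y_1=2\Re\,\ve^H\vy$ and $Y_2=2\Re\,\mb{a}^H\vy$. If $\norm{\mb{a}}^2\le s$, then $2\le\E Y_1^2\le2+4s$ and $\E Y_2^2\le s(2+4s)$. Real Gaussian variables satisfy $\E Y^4\le3(\E Y^2)^2$. Hence the second derivative of $g$ along $\ve$ is
\[
2-\E Y_1^2+\E[Y_1^2\tanh^2Y_2]\le\E[Y_1^2Y_2^2]\le3s(2+4s)^2\le18s .
\]
Taylor's formula on the segment from $\vz$ to $\vz'$ completes the proof.
\end{IEEEproof}

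\begin{lem}\label{lem:lip}
Let $\vv$ and $\vv'$ be jointly distributed in the unit ball, with $\vv'$ symmetric. Then
\[
\mathcal{D}(\vv')\le\mathcal{D}(\vv)+J\rho^2\E\norm{\vv-\vv'} .
\]
In particular, taking $\vv=\mb{0}$ gives $\mathcal{D}(\vv')\le J\rho^2$.
\end{lem}

\begin{IEEEproof}
Fix $\mH$ and put $s=\rho\norm{\mL^{1/2}\mH}^2$. The noiseless outputs $\vz$ and $\vz'$ have norm at most $\sqrt s$. The log-likelihood ratio of $\vz'+\mb{w}$ against $\mb{w}$ is
\[
L(\vy)=\log\E\exp\bigl(2\Re\,\vy^H\vz'-\norm{\vz'}^2\bigr).
\]
It is even, and its second derivative along a unit vector is a variance in $[0,4s]$. The same holds for $g(\mb{a})=\E L(\mb{a}+\mb{w})$. So the gradient of $g$ vanishes at the origin, and $g$ is $4s^{3/2}$-Lipschitz on the ball of radius $\sqrt s$.

The divergence for $\vv'$ equals $\E g(\vz')$. The divergence for $\vv$ exceeds $\E g(\vz)$ by the divergence between the two output laws, which is nonnegative. Their difference is thus at most $4s^2\E\norm{\vv-\vv'}$. Finally, $\E s^2\le2\rho^2M_T^2M_R^2$.
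\end{IEEEproof}

\section{Optimization of the Upper Bound}

\begin{lem}\label{lem:round}
Let $0<\epsilon\le1$, and let $\chi$, $\alpha$, $\alpha_1$ be as in~\eqref{eq:par}. Every symmetric one-slot input with $\norm{\vx}\le1$ and $\mQ=\E\vv\vv^H$ satisfies
\[
I(\vx;\vy\,|\,\mH)-\alpha_1\tr\chi(\mQ)-(\alpha-\alpha_1)\tr\mQ
\le f(\E\norm{\vx}^2)+2M_TJ\rho^2\sqrt\epsilon+M_T\bigl(\Phi(\rho)-\alpha\bigr).
\]
\end{lem}

\begin{IEEEproof}
Call the left-hand side $\mathcal{F}$. Put $p=\tr\mQ$ and $\delta=2M_TJ\rho^2\sqrt\epsilon$. Let $\mb{P}$ project onto the span of the eigenvectors of $\mQ$ with eigenvalue at least $\epsilon$, and let $k=\rank\mb{P}$. Then $\tr\chi(\mQ)\ge\max\{k,p\}$.

\emph{Removing the weak directions.} Suppose $k\ge1$. We construct a symmetric input $\vv'=(\mb{\Sigma}/\sigma_0)^{1/2}\vx'$ on the $k$ strongest eigenmodes such that
\begin{equation}\label{eq:round}
\norm{\vv'}=\norm{\vv},\qquad\norm{\vx'}\le\norm{\vx},\qquad\mathcal{D}(\vv')\le\mathcal{D}(\vv)+\delta .
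\end{equation}
The matrix $\mb{\Gamma}=\sigma_0\mb{\Sigma}^{-1}-\mI$ is diagonal with entries $0=\gamma_0\le\gamma_1\le\cdots$, and $\norm{\vx}^2=\norm{\vv}^2+\vv^H\mb{\Gamma}\vv$. On the range of $\mb{P}$, consider the Hermitian form
\[
q(\mb{a})=\min\{\mb{b}^H\mb{\Gamma}\mb{b}:\mb{P}\mb{b}=\mb{a}\},
\]
with eigenvalues $q_0\le\dots\le q_{k-1}$. A minimizer $\mb{b}$ can be chosen linear in $\mb{a}$, and $\norm{\mb{b}}\ge\norm{\mb{a}}$. This linear map sends the span of the first $i+1$ eigenvectors of $q$ to an $(i+1)$-dimensional space on which $\mb{b}^H\mb{\Gamma}\mb{b}\le q_i\norm{\mb{b}}^2$. The Courant--Fischer theorem gives $\gamma_i\le q_i$.

Let $\mb{O}$ be a unitary matrix that sends the $i$th eigenvector of $q$ to the $i$th coordinate vector. Then
\[
(\mb{O}\mb{P}\vv)^H\mb{\Gamma}(\mb{O}\mb{P}\vv)\le q(\mb{P}\vv)\le\vv^H\mb{\Gamma}\vv .
\]
Form $\vv'$ from $\mb{O}\mb{P}\vv$ by raising the modulus of coordinate $0$ until $\norm{\vv'}=\norm{\vv}$. Keep the phase of that coordinate, or use an independent sign if it is zero. Because $\gamma_0=0$, the first two claims in~\eqref{eq:round} hold. Furthermore,
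\[
\E\norm{\vv'-\mb{O}\vv}^2\le2\E\norm{\vv-\mb{P}\vv}^2\le2M_T\epsilon .
\]
The unitary invariance of $\mH$ gives $\mathcal{D}(\mb{O}\vv)=\mathcal{D}(\vv)$, so Lemma~\ref{lem:lip} proves the third claim.

\emph{The case $k\ge1$ and $\alpha_1=\alpha$.} Use $\vv'$ in~\eqref{eq:f}. Its penalty is at most $k\Phi(\rho)$. By~\eqref{eq:coh} and~\eqref{eq:round},
\[
f(\E\norm{\vx}^2)\ge I(\vx;\vy\,|\,\mH)-\delta-k\Phi(\rho)\ge\mathcal{F}-\delta-k\bigl(\Phi(\rho)-\alpha\bigr).
\]

\emph{The remaining cases.} Let $\vv''$ be a symmetric unit-modulus input on the strongest eigenmode. Use it during a fraction $p\le\E\norm{\vx}^2$ of the time, and stay silent otherwise. This gives
\[
\mathcal{F}-f(\E\norm{\vx}^2)\le\Bigl[p\,\mathcal{D}(\vv'')-\mathcal{D}(\vv)-\alpha_1\bigl(\tr\chi(\mQ)-p\bigr)\Bigr]+p\bigl(\Phi(\rho)-\alpha\bigr).
\]
It suffices to show that the bracket is at most $\delta$.
\begin{itemize}
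\item If $k=0$, then $p\le M_T\epsilon$, and the bracket is at most $pJ\rho^2\le\delta$.
\item If $k\ge2$ and $\alpha_1=J\rho^2$, then $\tr\chi(\mQ)-p\ge1$, and the bracket is nonpositive.
\item If $k=1$ and $\alpha_1=J\rho^2$, take $\vv''=\vv'/\norm{\vv'}$, or a random sign on the strongest eigenmode when $\vv'=\mb{0}$. Then $\E\norm{\vv''-\vv'}=1-\E\norm{\vv}\le1-p$. Lemma~\ref{lem:lip} and~\eqref{eq:round} give $\mathcal{D}(\vv'')\le\mathcal{D}(\vv)+\delta+\alpha_1(1-p)$, so the bracket is at most $\delta$.
\end{itemize}
\end{IEEEproof}

\section{The Band-Edge Term}\label{app:edge}

Let $\mb{C}$ be the $N\times N$ Toeplitz matrix of a symbol $0\le\varphi\le A$ that vanishes outside an interval of length $d_2$, and whose superlevel sets are unions of at most $j$ intervals. Put $\eta=1/(2+d_2N)$. In this appendix, unlabeled integrals are over $[-1/2,1/2)$, and implied constants depend only on $j$. We show that
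\begin{equation}\label{eq:toep}
\log\det(\mI+\mb{C})-N\int\log(1+\varphi)\le O\bigl(\min\{1,A^2\}\log^3(2+d_2N+A)\bigr).
\end{equation}
Taking $\varphi=s\lambda_rS(\nu T,\cdot)\le M_RA(\nu)$ and integrating over $\nu$ then gives~\eqref{eq:edge}, since $d_2N=2\tau_0W$.

Suppose first that $A\le1$. The function $g(y)=\log(1+y)+y^2/2$ is convex for $y\ge0$, so Jensen's inequality in an eigenbasis of $\mb{C}$ gives $\tr g(\mb{C})\le N\int g(\varphi)$. The left-hand side of~\eqref{eq:toep} is thus at most
\[
\frac12\Bigl(N\int\varphi^2-\tr\mb{C}^2\Bigr)=\frac12\sum_l|\hat\varphi_l|^2\min\{N,|l|\}.
\]
Integration over the superlevel sets shows that $|\hat\varphi_l|\le A\min\{d_2,j/|l|\}$. The sum is therefore $O(A^2\log(1/\eta))$.

Now let $A>1$. We use the following consequence of the bounds of Karnik, Romberg, and Davenport~\cite{karnik}. If the symbol of an $N\times N$ Toeplitz matrix is the indicator of an interval of length $\omega$, and $0<\delta<1/2$, then the number of eigenvalues in $(\delta,1-\delta)$ is at most an absolute constant times $\log(2+\omega N)\log(1/\delta)$. The trace of this matrix is $\omega N$. So if $\omega\le d_2$ and $\delta\le\eta$, at most $\omega N+2$ eigenvalues lie in $[1-\delta,1]$.

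For $0<t<A$, we have $\varphi\le(1-\eta)t+A\,\mb{1}\{\varphi>(1-\eta)t\}$. Apply the preceding bounds with $\delta=\eta t/(jA)$ to each interval of this superlevel set. By Weyl's inequalities, the number of eigenvalues of $\mb{C}$ above $t$ is at most
\[
N\,\bigl|\{\varphi>(1-\eta)t\}\bigr|+O\Bigl(\log\frac1\eta\,\log\frac{A}{\eta t}\Bigr).
\]
Integrate this over $(0,A)$ against $dt/(1+t)$. The first term contributes at most
\[
N\int\log\Bigl(1+\frac{\varphi}{1-\eta}\Bigr)\le N\int\log(1+\varphi)+2,
\]
and the second contributes $O(\log^3(2+d_2N+A))$. This proves~\eqref{eq:toep}.

\begin{thebibliography}{99}
\bibitem{telatar} \.I.~E. Telatar and D.~N.~C. Tse, ``Capacity and mutual information of wideband multipath fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.
\bibitem{medard} M.~M\'edard and R.~G. Gallager, ``Bandwidth scaling for fading multipath channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~4, 2002.
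\bibitem{schuster} U.~G. Schuster, G.~Durisi, H.~B\"olcskei, and H.~V. Poor, ``Capacity bounds for peak-constrained multiantenna wideband channels,'' \emph{IEEE Trans. Commun.}, vol.~57, no.~9, pp.~2686--2696, 2009; arXiv:0801.1002.
\bibitem{sethuraman} V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low-SNR capacity of noncoherent fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~4, 2009; arXiv:0712.2872.
\bibitem{durisi} G.~Durisi, U.~G. Schuster, H.~B\"olcskei, and S.~Shamai (Shitz), ``Noncoherent capacity of underspread fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010; arXiv:0804.1748.
\bibitem{zheng} L.~Zheng, D.~N.~C. Tse, and M.~M\'edard, ``Channel coherence in the low-SNR regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~3, 2007.
\bibitem{ray} S.~Ray, M.~M\'edard, and L.~Zheng, ``On noncoherent MIMO channels in the wideband regime: Capacity and reliability,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007; arXiv:cs/0603018.
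\bibitem{lozano} A.~Lozano and D.~Porrat, ``Non-peaky signals in wideband fading channels: Achievable bit rates and optimal bandwidth,'' \emph{IEEE Trans. Wireless Commun.}, vol.~11, no.~1, 2012.
\bibitem{gomez} F.~G\'omez-Cuba, J.~Du, M.~M\'edard, and E.~Erkip, ``Unified capacity limit of non-coherent wideband fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~1, 2017; arXiv:1501.04905.
\bibitem{eldan} R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Related Fields}, vol.~176, 2020.
\bibitem{elalaoui} A.~El Alaoui and A.~Montanari, ``An information-theoretic view of stochastic localization,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~11, 2022.
\bibitem{berezin} F.~A. Berezin, ``Convex operator functions,'' \emph{Math. USSR-Sb.}, vol.~17, no.~2, pp.~269--277, 1972.
\bibitem{laptev} A.~Laptev and Yu.~Safarov, ``Szeg\H{o} type limit theorems,'' \emph{J. Funct. Anal.}, vol.~138, 1996.
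\bibitem{miranda} M.~Miranda and P.~Tilli, ``Asymptotic spectra of Hermitian block Toeplitz matrices and preconditioning results,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~21, no.~3, 2000.
\bibitem{prelov} V.~V. Prelov and S.~Verd\'u, ``Second-order asymptotics of mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, 2004.
\bibitem{tyrt} E.~E. Tyrtyshnikov and N.~L. Zamarashkin, ``Spectra of multilevel Toeplitz matrices: Advanced theory via simple matrix relationships,'' \emph{Linear Algebra Appl.}, vol.~270, 1998.
\bibitem{karnik} S.~Karnik, J.~Romberg, and M.~A. Davenport, ``Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~55, 2021.
\end{thebibliography}
\end{document}
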